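\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HD}{\textsc{$r$-HD}}
\newcommand{\SPC}{\textsc{$r$-SPC}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spl}{split}

\title{On Computing the Highway Dimension:\\
a Tight Parameterized Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{highway dimension} at most $h$ if, for every $r>0$ and every
ball of radius $2r$, the shortest paths of length in $(r,2r]$ that meet the ball
can be hit by $h$ vertices. Blum, Disser, Feldmann, Gupta, and Zych-Pawlewicz
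[IPEC 2022] proved that this hitting problem is W[1]-hard on a single given
scale $r$. Their graphs have unbounded highway dimension, and they asked whether
computing the highway dimension itself is fixed-parameter tractable (FPT).

We show that it is W[1]-hard, and we determine the best approximation ratio
achievable in FPT time under the usual assumption that shortest paths are
unique. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no FPT algorithm approximates the
highway dimension within $2-\eps$, for any $\eps>0$. On the other hand, we give
a $2$-approximation running in time $2^{O(h^8\log h)}n^{O(1)}$, which also
yields shortest path covers of sparseness at most $2h$. The best ratio known
before was $O(\log h)$, in polynomial time. The same threshold of $2$ holds for
the two single-scale problems of Blum et al.\ on graphs of radius at most $2r$.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of computing the highway dimension, a
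parameter that Abraham et al.~\cite{AFGW10} proposed in order to describe the
structure of transportation networks. Let $G=(V,E)$ be an undirected graph on
$n$ vertices with positive edge lengths, which are encoded in binary. We write
$B_r(v)$ for the set of vertices at distance at most $r$ from $v$, and $\cP_r$
for the family of shortest paths whose length lies in $(r,2r]$. The subfamily
$\cP_r(v)$ consists of those paths that meet $B_{2r}(v)$. For a family $\cP$ of
paths, $\tau(\cP)$ is the minimum size of a vertex set hitting all of them, and
the elements of a hitting set are called \emph{hubs}. As
in~\cite{ADFGW11,BDFGZ22}, the \emph{highway dimension} of $G$ is
\[
  \hd(G)=\max_{r>0}\ \max_{v\in V}\ \tau(\cP_r(v)).
\]

Two problems arise when the scale $r$ is fixed. In \textsc{$r$-Highway
Dimension} (\HD) one looks for a hitting set of each family $\cP_r(v)$, and the
size of the largest one is to be minimized. In \textsc{$r$-Shortest Path Cover}
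(\SPC) one looks for a single hitting set $Z$ of $\cP_r$ of minimum
\emph{sparseness} $\max_v|Z\cap B_{2r}(v)|$. Sparse shortest path covers are the
starting point of many algorithms for graphs of low highway dimension.

\subparagraph*{Highway Dimension.}
The value $h=\hd(G)$ can be computed by brute force in time $n^{O(h)}$. If
shortest paths are unique, it can be approximated within $O(\log h)$ in
polynomial time~\cite{ADFGW11}. Blum, Disser, Feldmann, Gupta, and
Zych-Pawlewicz~\cite{BDFGZ22} showed that \HD{} and \SPC{} are W[1]-hard
parameterized by their solution values. Their reduction has no control over the
smaller scales, and so they left open whether $\hd(G)$ can be computed in FPT
time, i.e., in time $f(h)\cdot n^{O(1)}$. Feldmann and Filtser~\cite{FF26} also
record this question as not fully answered. We answer it negatively, even for
approximation algorithms.

\begin{restatable}{theorem}{thmHD}\label{thm:hd}
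For every $\eps>0$ it is \textup{W[1]}-hard, parameterized by $h$, to
distinguish between $\hd(G)\le h$ and $\hd(G)>(2-\eps)h$, even if shortest paths
in $G$ are unique.
\end{restatable}

The reduction starts from \textsc{Clique} and creates the gap itself, so no
hypothesis beyond $\mathrm{FPT}\ne\mathrm{W[1]}$ is involved. Like the reduction
of~\cite{BDFGZ22}, it uses exponentially large edge lengths, and we do not know
whether the problem stays hard for polynomially bounded lengths. It also uses
that the paths of $\cP_r(v)$ only have to meet the ball. We leave open whether
the theorem holds for the variants of the definition in which the paths must lie
inside a ball~\cite{AFGW10,FFKP18}.

\subparagraph*{A Single Scale.}
The hardness result of~\cite{BDFGZ22} holds for instances in which one ball of
radius $2r$ contains the whole graph. In the same setting we obtain hardness of
approximation.

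\begin{restatable}{theorem}{thmScale}\label{thm:scale}
For every $\eps>0$ and for both \HD{} and \SPC{} it is \textup{W[1]}-hard,
parameterized by $h$, to distinguish optimum value at most $h$ from optimum
value more than $(2-\eps)h$, even on graphs of radius at most $2r$ with unique
shortest paths.
\end{restatable}

\subparagraph*{A Matching Algorithm.}
The factor $2$ in both theorems is best possible. In fact it can be achieved for
an arbitrary family of shortest paths. Throughout, the factor $n^{O(1)}$ also
hides a polynomial in the encoding length of the edge lengths.

\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
Given a graph with unique shortest paths and a family $\cP$ of shortest paths in
it, a hitting set for $\cP$ of size at most $2k$ can be computed in time
$2^{O(k^8\log k)}\cdot n^{O(1)}$, where $k=\tau(\cP)$.
\end{restatable}

\begin{restatable}{corollary}{corAlg}\label{cor:alg}
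On graphs with unique shortest paths, the following can be computed in time
$2^{O(h^8\log h)}\cdot n^{O(1)}$:
\begin{enumerate}[(i),nosep]
\item solutions of value at most $2h$ to both \HD{} and \SPC, where $h$ is the
optimum value of \HD;
\item a $2$-approximation of the highway dimension $h$.
\end{enumerate}
\end{restatable}

On graphs of radius at most $2r$ both \HD{} and \SPC{} have optimum
$\tau(\cP_r)$, so that (i) matches Theorem~\ref{thm:scale}, while (ii) matches
Theorem~\ref{thm:hd}. Since $\cP$ is arbitrary in Theorem~\ref{thm:alg}, the
algorithm applies to the definitions of~\cite{AFGW10,FFKP18} as well. Uniqueness
of shortest paths is the assumption also made in~\cite{ADFGW11}, and we leave
open whether it can be dropped.

\subsection{Related Work}

Computing the highway dimension is NP-hard for several of its
definitions~\cite{FFKP18,Blum19}. The $O(\log h)$-approximation of Abraham et
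al.~\cite{ADFGW11} rests on the fact that unique shortest paths form a set
system of VC-dimension~$2$. Bringmann et al.~\cite{BKMN16} show that
\textsc{Hitting Set} is W[1]-hard in VC-dimension~$2$, and Kundu et
al.~\cite{KSSU26} rule out FPT $(2-\eps)$-approximations for \textsc{Set Cover}
in VC-dimension~$7$, unless $\mathrm{FPT}=\mathrm{W[1]}$. These two lower bounds
concern abstract set systems. Jansen~\cite{Jansen15} studies hitting a given
family of paths under structural parameters of the graph. Aravind and
Saxena~\cite{AS24} and Gima et al.~\cite{GKOOT25} study the problem of hitting
some shortest path for each of a list of terminal pairs. When shortest paths are
unique, this is the problem of Theorem~\ref{thm:alg}.

Our proofs use several known ideas. From~\cite{BDFGZ22} we take the encoding of
a value by the position of a hub on a path, the use of side vertices that are
needed only at particular positions, and the rerouting of unwanted shortest
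paths through dummy hubs. Encoding a solution by the table of a linear function,
and reading it off from differences, is the approach of Lin~\cite{Lin21} to the
inapproximability of \textsc{Clique}. Chen et al.~\cite{CFLL23} combine it with
Sidon sets. Using convexity to turn straight lines into unique shortest paths is
familiar from lower bounds for distance preservers~\cite{CE06}. The algorithm
uses iterative compression~\cite{RSV04}.

\section{Hardness of Hitting Shortest Paths}\label{sec:core}

In this section we create the gap for an explicitly listed family of shortest
paths, which we call \emph{demands}. Property~(a) below will later let us
control all other scales. We write $[N]=\{1,\dots,N\}$.

\begin{lemma}\label{lem:core}
Fix an integer $w\ge2$. From a \textsc{Clique} instance $(F,k)$ one can compute
in FPT time a graph $H$, paths $Q_1,\dots,Q_J$ covering $V(H)$, and positive
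integers $m,p,\beta$. Here $m$ is a computable function of $k$, the number
$\beta\ge100(|V(H)|+J)$ is even, and with $L=2wm$ the following hold.
\begin{enumerate}[(a),nosep]
\item Each edge of $H$ is either \emph{long}, or it has a \emph{rank} $i\in[p]$
and an integer length in $[\beta^i/2,2\beta^i]$. The long edges have a vertex
cover of size at most $L$, and so do the edges of each rank.
\item Each $Q_j$ contains exactly one long edge. If all long edges get the same
length $\ell\ge\beta^{p+1}$, then $Q_j$ is the unique shortest path between its
endpoints.
\item Let $\tau=\tau(\{Q_1,\dots,Q_J\})$. If $F$ has a $k$-clique then
$\tau\le(w+1)m$, and otherwise $\tau\ge(2w-3)m$.
\end{enumerate}
\end{lemma}

We first encode cliques by functions on a grid, in such a way that a clique can
be recovered from a small fraction of the grid points. For this we use the
following case of the multidimensional Szemer\'edi theorem, where
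$e_1,\dots,e_k$ are the unit vectors.

\begin{theorem}[Furstenberg and Katznelson~\cite{FK78}]\label{thm:corner}
For all $k\ge1$ and $\eta>0$ and every sufficiently large $q$, each subset of
$[q]^k$ of size at least $\eta q^k$ contains points
$a,a+\alpha e_1,\dots,a+\alpha e_k$ for some integer $\alpha>0$.
\end{theorem}

Let $V(F)=[\nu]$. We may assume that $k\ge2$ and that $F$ has an edge. Put
\[
 D=\binom{k+1}{2},\qquad C=2Dw^2,\qquad \eta=\frac1{wC^D}.
\]
Let $q$ be the least positive multiple of $2Dw$ for which the conclusion of
Theorem~\ref{thm:corner} holds. It depends only on $k$ and $w$, and can be found
by exhaustive search. Put
\[
 m=q^k,\qquad \mu=\frac{q}{2Dw},\qquad N=3kq\nu^3 .
\]

The \emph{code} of a vertex $u\in[\nu]$ is $\gamma(u)=u+2\nu u^2\le3\nu^3$. A
nonzero difference $\gamma(u)-\gamma(u')$ determines the pair $(u,u')$. Indeed,
its residue modulo $2\nu$ gives $u-u'$, after which we know $u^2-u'^2$ and hence
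$u+u'$. We use the $D$ \emph{directions} $e_i$ for $i\in[k]$ and $e_i-e_j$ for
$i<j$. Each direction $d$ has a set $S_d$ of admissible \emph{slopes}:
\[
 S_{e_i}=\{\gamma(u)\mid u\in[\nu]\},\qquad
 S_{e_i-e_j}=\{\gamma(u)-\gamma(u')\mid u,u'\text{ are adjacent in }F\}.
\]

The elements of $[q]^k$ are called \emph{points}. A \emph{line} is a direction
$d$ together with a maximal sequence of points $a,a+d,a+2d,\dots$, and the point
$a+td$ has \emph{index} $t$ on this line. Every point lies on exactly $D$ lines
and every line has at most $q$ points. There are at most $2Dq^{k-1}=m/(w\mu)$
lines.

A \emph{label} of a line with direction $d$ is a pair $(x,y)\in\mathbb Z\times
S_d$. Its \emph{value} at the point of index $t$ is $x+ty$. We only keep labels
that have a value in $[N]$ at some point of their line, and so $|x|\le2N$.
Labels of different lines are regarded as different. A set $Y$ of labels
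\emph{supports} a point $a$ \emph{with value} $\theta\in[N]$ if each of the $D$
lines through $a$ has a label in $Y$ whose value at $a$ is $\theta$. It
\emph{supports} $a$ if it does so with some value.

\begin{lemma}\label{lem:grid}
If $F$ has a $k$-clique, then some set of at most $m/(w\mu)$ labels supports all
points. Otherwise, every set of at most $m/\mu$ labels supports at most $2m/w$
points.
\end{lemma}

\begin{proof}
Given a clique $u_1,\dots,u_k$, let $f(a)=\sum_i a_i\gamma(u_i)\in[N]$. Along
each line $f$ is an affine function of the index with an admissible slope, so
one label per line suffices.

Now suppose that $|Y|\le m/\mu=2Dwq^{k-1}$ and that $Y$ supports more than
$2m/w$ points. For each supported point $a$ fix a value $f(a)$ with which it is
supported. At most $q^{k-1}/w$ lines have more than $C$ labels in $Y$, and these
lines contain at most $m/w$ points. Hence at least $m/w$ supported points lie on
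none of them.

For each line having a label in $Y$, choose one such label uniformly and
independently at random. A supported point $a$ \emph{survives} if the labels
chosen for all $D$ lines through it have value $f(a)$ at $a$. The expected
number of survivors is at least $C^{-D}m/w=\eta m$, and we fix a choice with
this many. By the definition of $q$ there are survivors $a,a+\alpha
e_1,\dots,a+\alpha e_k$ with $\alpha>0$.

The points $a$ and $a+\alpha e_i$ lie on a line of direction $e_i$, and $f$
agrees with its chosen label at both. Thus
$f(a+\alpha e_i)-f(a)=\alpha\gamma(u_i)$ for some vertex $u_i$. For $i<j$ the
points $a+\alpha e_j$ and $a+\alpha e_i$ lie on a line of direction $e_i-e_j$,
and in the same way
\[
 \gamma(u_i)-\gamma(u_j)=\frac{f(a+\alpha e_i)-f(a+\alpha e_j)}{\alpha}
 \in S_{e_i-e_j}.
\]
The elements of $S_{e_i-e_j}$ are nonzero, so this difference determines its
pair of vertices. Hence $u_i$ and $u_j$ are adjacent, and $F$ has a $k$-clique.
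\end{proof}

We now construct $H$. The idea is that the value of a point is the position of a
hub on a path. A solution that leaves a point unsupported has to pay for a
second hub on almost every copy of this path.

The graph consists of $w$ \emph{sites}. For each site $g\in[w]$ and each point
$a$ there is a path $c^{g,a}_0,c^{g,a}_1,\dots,c^{g,a}_{N+1}$, called a
\emph{track}, and a leaf $c^{g,a}_*$ joined to $c^{g,a}_N$ by a long edge. For
each ordered pair $g\ne g'$ and each point $a$, a long edge joins $c^{g,a}_0$ to
$c^{g',a}_{N+1}$.

Each site $g$ also contains $\mu$ \emph{banks}, and each bank has one vertex for
every label. For each bank of site $g$, each line $\Lambda$, each point $a$ of
$\Lambda$, and each $\theta\in[N]$ we add a \emph{label path}. It visits, in this
bank, the labels of $\Lambda$ with value $\theta$ at $a$ in the order of
increasing slope, and then ends in $c^{g,a}_{\theta-1}$. There is exactly one
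such label for each admissible slope. Two labels with different slopes agree at
no more than one index, so label paths are edge-disjoint.

There are two kinds of demands.
\begin{enumerate}[(D1),nosep]
\item For every $g$ and $a$, the path $c^{g,a}_1,\dots,c^{g,a}_N,c^{g,a}_*$.
\item For every label path, say ending in $c^{g,a}_{\theta-1}$, and every
$g'\ne g$, this label path followed by the \emph{bridge}
$c^{g,a}_{\theta-1},\dots,c^{g,a}_0,c^{g',a}_{N+1},\dots,c^{g',a}_{\theta+1}$.
\end{enumerate}
Every vertex lies on a demand, and every demand has exactly one long edge.

It remains to choose the lengths. We first give an integer \emph{toll} to each
edge of a label path. Let $t$ be the index of the point $a$ on the line
$\Lambda$ of this path. An edge from $(x,y)$ to $(x',y')$ with $y<y'$ has toll
$t^2(y'-y)$. The final edge, from a label $(x,y)$ to the track, has toll
\[
 \Phi_t(x,y)=2tx+t^2y .
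\]
All tolls have absolute value at most $5qN$. Let $\beta=500qN(|V(H)|+J)$, where
$J$ is the number of demands. Sort all label vertices of $H$ by non-increasing
slope, and give them the \emph{heights} $\beta^{N+3},\beta^{N+4},\dots,\beta^p$
in this order, which defines $p$. All other vertices have height $0$. Thus
heights decrease along each label path. The track edge
$c^{g,a}_{\theta-1}c^{g,a}_\theta$ gets length $\beta^\theta$, and an edge of a
label path gets length
\[
 (\text{difference of the heights of its endpoints})
 +\beta^{N+2}\cdot(\text{its toll}).
\]
On any path of $H$, the track edges contribute less than $\beta^{N+2}$ to the
length, and the tolls contribute at most $\beta^{N+3}/100$ in absolute value.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
The size of $H$, the number of demands, and the encoding length of all numbers
are bounded by a computable function of $k$ times a fixed polynomial in $\nu$.

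\emph{Property (a).} A track edge of length $\beta^\theta$ gets rank $\theta$.
There are $wm$ edges of each such rank. An edge of a label path whose higher
endpoint has height $\beta^i$ gets rank $i$. Its length lies in
$[\beta^i/2,2\beta^i]$, and all edges of this rank share that endpoint. The long
edges are covered by the $2wm$ vertices $c^{g,a}_0$ and $c^{g,a}_N$.

\emph{Property (b).} The track edges of a demand of kind (D1) have total length
less than $\beta^{N+2}$, while any edge leaving the track is longer than this.
Since $c^{g,a}_*$ is a leaf, the claim follows for these demands.

Let $Q$ be a demand of kind (D2), from a label vertex $z$ of site $g$ to
$c^{g',a}_{\theta+1}$. Let $t$ be the index of $a$ on the line of $z$, and let
$P$ be a shortest path with the same endpoints. Only long edges join different
sites, and the ranked edges of $Q$ have total length less than
$\beta^{p+1}\le\ell$. So $P$ has exactly one long edge, which leads from site
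$g$ to site $g'$.

The height differences along $Q$ add up to the height of $z$. If $P$ ever moved
to a higher vertex, its height differences would add up to at least
$2\beta^{N+3}$ more, which tolls and track edges cannot make up for. Hence $P$
descends through labels of the line of $z$ to some track and then stays at
height $0$. Long edges only join tracks of the same point, so this track is the
one of $a$.

Consider an edge of $P$ from $(x,y)$ to $(x',y')$, where $y<y'$, and suppose
that it belongs to a label path for the index $t'$. Then $x-x'=t'(y'-y)$, and
its toll is
\[
 t'^2(y'-y)=\Phi_t(x,y)-\Phi_t(x',y')+(t'-t)^2(y'-y).
\]
The edge on which $P$ enters the track has toll $\Phi_t$ of its label. So the
sum telescopes: the total toll of $P$ is $\Phi_t(z)$ if $t'=t$ on every edge, as
it is on $Q$, and it is at least $\Phi_t(z)+1$ otherwise. One unit of toll
outweighs all track edges of $Q$. Therefore $t'=t$ throughout, and $P$ follows
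$Q$ up to $c^{g,a}_{\theta-1}$.

From there $P$ takes one of the two long edges between the tracks of $a$ in
sites $g$ and $g'$. Let $W$ be the length of a track and
$W'=\beta^\theta+\beta^{\theta+1}$. The bridge has length $\ell+W-W'$ and the
other route has length $\ell+W+W'$. Thus $P=Q$.

\emph{Property (c).} Suppose that $F$ has a $k$-clique. By Lemma~\ref{lem:grid}
there is a set $Y$ of at most $m/(w\mu)$ labels supporting each point $a$ with
some value $f(a)$. Choose $Y$ in every bank and $c^{g,a}_{f(a)}$ on every track.
These are at most $m+wm$ hubs, and they hit the demands of kind (D1). A demand
of kind (D2) for $a$ and $\theta$ is hit on its first track if $f(a)<\theta$, on
its second track if $f(a)>\theta$, and in a label if $f(a)=\theta$.

Now suppose that $F$ has no $k$-clique, and let $Z$ hit all demands. We may
replace any hub $c^{g,a}_*$ by $c^{g,a}_N$. By (D1) every track then has a hub at
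a position in $[N]$. Call a track \emph{light} if it has no other hub. For each
site $g$, let $Y_g$ be the set of labels that $Z$ contains in a bank of $g$ with
the fewest hubs.

Assume that the tracks of $a$ in two sites $g\ne g'$ are light, with hubs at
positions $\theta$ and $\theta'$, where w.l.o.g.\ $\theta\ge\theta'$. Then $Z$
misses the bridge from $c^{g,a}_{\theta-1}$ to $c^{g',a}_{\theta+1}$. It
therefore contains a label of every label path ending in $c^{g,a}_{\theta-1}$,
and so $Y_g$ supports $a$. Consequently, among the sites $g$ for which $Y_g$
does not support $a$, at most one has a light track for $a$. If $U_g$ denotes
the number of points not supported by $Y_g$, then the tracks contain at least
$wm+\sum_gU_g-m$ hubs, and
\[
 |Z|\ge(w-1)m+\sum_{g\in[w]}\bigl(U_g+\mu|Y_g|\bigr).
\]
By Lemma~\ref{lem:grid}, for each $g$ we have $\mu|Y_g|>m$ or $U_g\ge m-2m/w$.
Hence $|Z|\ge(w-1)m+(w-2)m=(2w-3)m$.
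\end{proof}

\section{Hardness of the Highway Dimension}\label{sec:hd}

In this section we embed the instance of Lemma~\ref{lem:core} into a graph in
which no ball on any scale needs many more hubs than the demands do.

\thmHD*

Let $H,Q_1,\dots,Q_J,m,p,\beta,L,\tau$ be as in Lemma~\ref{lem:core}. The graph
$G$ consists of a \emph{centre} $v$ and $L$ disjoint \emph{blocks}, each
containing a copy of $H$. On one scale $r$, the ball around $v$ touches every
block in the starting points of its demands. A slightly larger ball reaches into
a block and meets further paths, which may require $L$ hubs instead of $\tau$.
The idea is to give the blocks very different units of length, so that on any
scale this happens in at most one of them.

For $\kappa\in[L+1]$ let $\lambda_\kappa=\beta^{(\kappa-1)(p+2J+3)}$, and let
$r=\beta\lambda_{L+1}$. Block $\kappa\in[L]$ uses the following integers, where
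$j\in[J]$ and we suppress $\kappa$ in the notation:
\[
 T=\lambda_\kappa\beta^{p+1},\quad
 \delta_j=T\beta^j,\quad
 \Delta=T\beta^{J+1},\quad
 \sigma_j=\Delta\beta^j,\quad
 \ell=r-\Delta,\quad
 R=\frac{\ell+T}2 .
\]
In the sequence
$T,\delta_1,\dots,\delta_J,\Delta,\sigma_1,\dots,\sigma_J,\lambda_{\kappa+1},r$
each term is at least $\beta$ times the previous one.

In the copy of $H$ in block $\kappa$, the lengths of the ranked edges are
multiplied by $\lambda_\kappa$ and the long edges have length $\ell$. The ranked
edges of any path in this copy have total length less than $T$, and
Lemma~\ref{lem:core}(b) applies since $\ell\ge T$. For every $j\in[J]$ the block
has a \emph{source} $s_j$ and a \emph{target} $t_j$, together called
\emph{terminals}. It also has three \emph{dummy hubs} $\psi_0,\psi_+,\psi_-$. We
add the following edges, where the signs are chosen consistently.
\begin{center}
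\begin{tabular}{ll}
edge & length\\ \hline
from $s_j$ to the first vertex of $Q_j$ & $\delta_j$\\
from $t_j$ to the last vertex of $Q_j$ & $\sigma_j$\\
from $\psi_0$ to each vertex of the copy of $H$ & $R$\\
from $s_j$ to $\psi_\pm$ & $R+\delta_j\pm2jT$\\
from $t_j$ to $\psi_\pm$ & $R+\sigma_j\mp2jT$\\
from $s_j$ to the centre $v$ & $2r$
\end{tabular}
\end{center}
Let $P_j$ be the path obtained by extending $Q_j$ to $s_j$ and $t_j$.

To make shortest paths unique, number the edges of $G$ not incident to $v$ by
$1,2,\dots$ and add $2^{-i}$ to the length of the $i$-th one. A path is
determined by its endpoints and its edges not incident to $v$, so distinct paths
with the same endpoints now have distinct lengths. Each path gains less than
$1$, and hence strict inequalities between the integer lengths are preserved. We
therefore calculate with the integer lengths.

Call a path \emph{plain} if it avoids $v$ and all dummy hubs. A plain path stays
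in one block, and terminals can only be its endpoints.

\begin{lemma}\label{lem:block}
The following hold in block $\kappa$.
\begin{enumerate}[(i),nosep]
\item Each $P_j$ belongs to $\cP_r$.
\item A plain shortest path of length more than $r$ that contains a source is
one of the $P_j$.
\item Every plain shortest path has length less than
$r+\lambda_{\kappa+1}<2r$.
\item For every $\rho>0$, the plain paths of length in $(\rho,2\rho]$ can be hit
by $L$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The length $|P_j|$ satisfies
\[
 r<\delta_j+\ell+\sigma_j\le|P_j|<\delta_j+2R+\sigma_j<2r .
\]
By Lemma~\ref{lem:core}(b) all other plain $s_j$-$t_j$-paths are longer, and so
are the paths through $v$. To handle the dummy hubs, note that every edge at
$s_j$ has length at least $\delta_j$ and every edge at $t_j$ has length at least
$\sigma_j$. Every edge at $\psi_0$ has length $R$, and every edge at $\psi_\pm$
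has length at least $R+\delta_1-2JT\ge R+2JT$. A path from a terminal to a dummy
hub is a single edge or has distinct first and last edges. Thus
\begin{align*}
 \dist(s_j,\psi_0)&\ge R+\delta_j, & \dist(s_j,\psi_\pm)&\ge R+\delta_j\pm2jT,\\
 \dist(t_j,\psi_0)&\ge R+\sigma_j, & \dist(t_j,\psi_\pm)&\ge R+\sigma_j\mp2jT.
\end{align*}
So an $s_j$-$t_j$-path through a dummy hub of the block has length at least
$\delta_j+2R+\sigma_j>|P_j|$.

(ii) Let $P$ be such a path, starting in $s_j$. Via $\psi_0$, every source of
the block and every vertex of its copy of $H$ is within distance
$2R+2\delta_J=r-\Delta+T+2\delta_J<r$ of $s_j$. Hence $P$ ends in a target
$t_i$. Since $\delta_j+T+\sigma_i<r$, it contains a long edge, and its length is
at least $\delta_j+\ell+\sigma_i$. If $i\ne j$, then one of the two paths
$s_j,\psi_\pm,t_i$ has length
\[
 \delta_j+\sigma_i+2R-2|i-j|T\le\delta_j+\sigma_i+\ell-T,
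\]
which is shorter. So $i=j$, and $P=P_j$ by (i).

(iii) Via $\psi_0$, the endpoints of a plain path are at distance at most
$2R+2\sigma_J<r+\lambda_{\kappa+1}$.

(iv) Divide the edges available to plain paths into classes. The edges of rank
$i$ form a class of \emph{size} $\lambda_\kappa\beta^i$. Each edge joining a
terminal to $H$ is a class of its own, whose size is its length. The long edges
form a class of size $r$. Every class has a vertex cover with at most $L$
vertices, the lengths in a class of size $y$ lie in $[y/2,2y]$, and the sizes of
different classes differ by a factor of at least $\beta$.

A plain path has at most $|V(H)|+1$ edges. If its largest class has size $y$,
then its length, including the perturbation, lies in $[y/2,\beta y/10]$. Two
plain paths with different largest classes therefore differ in length by a
factor of at least $5$. So all plain paths of length in $(\rho,2\rho]$ have the
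same largest class, and its vertex cover hits them.
\end{proof}

\begin{lemma}\label{lem:value}
We have $L\tau\le\hd(G)\le L(\tau+4)+1$.
\end{lemma}

\begin{proof}
The ball $B_{2r}(v)$ contains all sources, so by Lemma~\ref{lem:block}(i) the
family $\cP_r(v)$ contains the paths $P_j$ of all blocks. A terminal lies on
only one of these paths and can be replaced by its neighbour on it. Hence each
block needs $\tau$ hubs, which gives the lower bound.

For the upper bound, fix a scale $\rho>0$ and a vertex $u$. We choose $v$ and
the $3L$ dummy hubs, and show that $L\tau+L$ further hubs hit the plain paths of
$\cP_\rho(u)$. If $\rho\ge2r$ there are none, by Lemma~\ref{lem:block}(iii). So
let $\rho<2r$. If $u\ne v$, then all blocks except the one of $u$ are at
distance at least $4r>2\rho$ from $u$, and $L$ hubs suffice by
Lemma~\ref{lem:block}(iv). If $u=v$ and $\rho<r$, then $B_{2\rho}(u)=\{v\}$
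meets no plain path.

This leaves $u=v$ and $r\le\rho<2r$. There are three possibilities for a block
$\kappa$.
\begin{itemize}[nosep]
\item If $\rho-r<\lambda_\kappa$, then $2\rho<2r+\delta_1$, so the ball contains
only sources of this block. By Lemma~\ref{lem:block}(ii), $\tau$ hubs suffice.
\item If $\rho-r\ge\lambda_{\kappa+1}$, then no hub is needed, by
Lemma~\ref{lem:block}(iii).
\item If $\lambda_\kappa\le\rho-r<\lambda_{\kappa+1}$, then $L$ hubs suffice, by
Lemma~\ref{lem:block}(iv).
\end{itemize}
The last possibility occurs for at most one $\kappa$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
Choose $w\ge2$ with $2w-3>(2-\eps)(w+6)$, and let $h=Lm(w+6)$. This is a
computable function of $k$. By Lemmas~\ref{lem:core}(c) and~\ref{lem:value}, if
$F$ has a $k$-clique then
\[
 \hd(G)\le L\bigl((w+1)m+4\bigr)+1\le h,
\]
and otherwise $\hd(G)\ge Lm(2w-3)>(2-\eps)h$. Each edge length has
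$O(L(p+J)\log\beta+|E(G)|)$ bits, so $G$ can be constructed in FPT time.
\end{proof}

\section{Hardness on a Single Scale}

When only one scale matters, a simpler embedding suffices.

\thmScale*

\begin{proof}
Take the instance of Lemma~\ref{lem:core} with $\ell=\beta^{p+1}$. Let $W\ge2$
be an integer larger than the total length of all edges of $H$, and put
$R=100JW$ and $r=2R$. For each $j\in[J]$, join a new terminal $s_j$ to the first
vertex of $Q_j$ by an edge of length $R-|Q_j|$, and a new terminal $t_j$ to its
last vertex by an edge of length $R+1$. This extends $Q_j$ to a path $P_j$ of
length $r+1$. Add two dummy hubs $\psi_\pm$, with edges $s_j\psi_\pm$ of length
$R+1\pm4jW$ and edges $t_j\psi_\pm$ of length $R+1\mp4jW$. Finally, perturb all
edges as in Section~\ref{sec:hd} to make shortest paths unique.

Every edge at a terminal has length at least $0.96R$, and no two terminals are
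adjacent. A path between two terminals that visits a third one thus has length
more than $3R$, whereas any two terminals are within distance $r+2$ via a dummy
hub. So the shortest path between two terminals either runs through $H$ or
consists of two edges at a dummy hub. For the pair $s_j,t_j$ the latter routes
have length $r+2$, and hence $P_j\in\cP_r$. For any other pair of terminals one
of these routes has length at most $r+2-4W$, while every route through $H$ has
length at least $r-2W>r+2-4W$. Moreover, a path with no dummy hub and at most
one terminal has length at most $R+1+W<r$.

It follows that the $P_j$ are exactly the members of $\cP_r$ that avoid both
dummy hubs, and so $\tau\le\tau(\cP_r)\le\tau+2$. Since the demands cover
$V(H)$, every vertex is within distance $3R<2r$ of $\psi_+$. Therefore both
problems have optimum $\tau(\cP_r)$. The theorem follows from
Lemma~\ref{lem:core}(c) with $h=(w+3)m$ and $w$ large enough that
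$2w-3>(2-\eps)(w+3)$.
\end{proof}

\section{Approximating the Highway Dimension}

We now turn to the algorithm.

\thmAlg*

The main step is a compression routine. Its input is a nonempty family $\cP$, an
integer $k\ge1$, and a hitting set $X$ for $\cP$ with $|X|\le2k+1$. It has to
find a hitting set of size at most $2k$ provided that $\tau(\cP)\le k$. The idea
is to list sets of $k$ vertices that look like solutions at a coarse resolution.
Either many of them are uncertain in disjoint places, and then two of them
together form a solution, or we find a few places at which to refine the
resolution.

An \emph{arm} is a shortest path together with a designated first vertex, which
must belong to $X$. We cut each $P\in\cP$ at a vertex of $X$, and so write it as
the union of two arms, called the arms of $P$. As shortest paths are unique, the
arms starting in $x\in X$ are the root paths of the shortest path tree of $x$.
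We list them in the preorder of their last vertices, and concatenate these lists
over all $x\in X$. This orders all $n'\le|X|n$ arms, and the arms containing a
given vertex $z$ form a union of at most $|X|$ intervals.

A \emph{boundary} of $z$ is a pair of consecutive arms of which exactly one
contains $z$. A vertex has at most $2|X|$ boundaries, so $k$ vertices have at
most
\[
 b=2k|X|=O(k^2)
\]
boundaries in total.

Let $\Pi$ be a partition of the arms into intervals, called \emph{cells}. A
vertex \emph{splits} a cell if the cell contains both arms of one of its
boundaries. Otherwise the vertex lies on all arms of the cell or on none. For a
set $Z$ of at most $k$ vertices, let $\spl(Z)$ be the set of cells split by some
vertex of $Z$, so that $|\spl(Z)|\le b$. We call $Z$ \emph{plausible} if every
path of $\cP$ that $Z$ misses has an arm in a cell of $\spl(Z)$.

\begin{lemma}\label{lem:two}
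Let $M=3\cdot(b^2)!$. If $Z_1,\dots,Z_M$ are plausible and the sets $\spl(Z_i)$
are pairwise disjoint, then $Z_i\cup Z_j$ hits $\cP$ for some $i<j$.
\end{lemma}

\begin{proof}
Suppose that for all $i<j$ some path $P_{ij}\in\cP$ is missed by $Z_i\cup Z_j$.
By plausibility, $P_{ij}$ has an arm in a cell $I_{ij}\in\spl(Z_i)$ and an arm
in a cell $I'_{ij}\in\spl(Z_j)$. The two cells are different, so these are the
two arms of $P_{ij}$.

Number the cells of each $\spl(Z_i)$ by elements of $[b]$, and colour the pair
$i<j$ by the number of $I_{ij}$ in $\spl(Z_i)$ together with the number of
$I'_{ij}$ in $\spl(Z_j)$. Every colouring of the edges of a complete graph on
$3\cdot c!$ vertices with $c$ colours has a monochromatic triangle~\cite{GG55}.
Hence there are $i<l<j$ with
\[
 I_{il}=I_{ij}\qquad\text{and}\qquad I'_{lj}=I'_{ij}.
\]
No vertex of $Z_l$ splits $I_{ij}$, since this cell belongs to $\spl(Z_i)$. The
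cell contains an arm of $P_{il}$, which $Z_l$ misses, and so $Z_l$ misses all
arms in $I_{ij}$. In the same way, $P_{lj}$ shows that $Z_l$ misses all arms in
$I'_{ij}$. Thus $Z_l$ misses $P_{ij}$, although neither arm of $P_{ij}$ lies in
a cell of $\spl(Z_l)$. This contradicts the plausibility of $Z_l$.
\end{proof}

To search for plausible sets we group the vertices. The \emph{type} of a vertex
records for each cell whether the vertex splits it, lies on all its arms, or
lies on none. The type is determined by whether the vertex lies on the first arm
and by the locations of its boundaries, where a location is a cell or the gap
between two consecutive cells. So there are at most $2(2|\Pi|)^{2|X|}$ types. We
fix one representative vertex of each type that occurs. A \emph{candidate} is a
nonempty set of at most $k$ representatives, and there are at most
$2^k(2|\Pi|)^b$ candidates.

\begin{lemma}\label{lem:rep}
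If $Z^*$ hits $\cP$ and $|Z^*|\le k$, then there is a plausible candidate $Z$
with $\spl(Z)=\spl(Z^*)$.
\end{lemma}

\begin{proof}
Replace each vertex of $Z^*$ by the representative of its type. This preserves
the split cells. Let $P\in\cP$ have no arm in a split cell. Some $z\in Z^*$ lies
on an arm of $P$, and hence on all arms of the cell of that arm. So does the
representative of $z$, which therefore hits $P$.
\end{proof}

\begin{lemma}\label{lem:compress}
Given $\cP$, $k$, and $X$ as above, one can in time
$2^{O(k^8\log k)}\cdot n^{O(1)}$ find a hitting set for $\cP$ of size at most
$2k$ or correctly report that $\tau(\cP)>k$.
\end{lemma}

\begin{proof}
Let $q=\lceil(n')^{1/b}\rceil$. To \emph{refine} a cell $I$ means to replace it
by at most $q$ intervals of size at most $\lceil|I|/q\rceil$. We run the
following recursive procedure, starting at depth $0$ with the partition that has
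a single cell.
\begin{enumerate}[nosep]
\item Greedily select distinct plausible candidates $Z_1,\dots,Z_t$ with
pairwise disjoint sets $\spl(Z_i)$, until $t=M$ or no further candidate can be
added.
\item If $Z_i\cup Z_j$ hits $\cP$ for some $i\le j$, output this set and halt.
\item Otherwise, if the depth is less than $b^2$, then for each cell
$I\in\bigcup_i\spl(Z_i)$ recurse on the partition obtained by refining $I$.
\end{enumerate}
If no call produces an output, we report that $\tau(\cP)>k$.

Any output is a hitting set of size at most $2k$. Suppose that there is no
output although some $Z^*$ of size at most $k$ hits $\cP$, and consider any
call. By Lemma~\ref{lem:two} we have $t<M$, so the selection is maximal. Let $Z$
be the candidate given by Lemma~\ref{lem:rep}. If $Z$ was not selected, then
$\spl(Z)$ intersects some $\spl(Z_i)$. If $Z$ was selected, then
$\spl(Z)\ne\emptyset$, since a plausible set that splits no cell hits $\cP$. In
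both cases $\bigcup_i\spl(Z_i)$ contains a cell split by $Z^*$.

We can therefore follow a branch down to depth $b^2$ on which every refined cell
contains a boundary of a vertex of $Z^*$, and at whose end some cell still
contains such a boundary. Refining this last cell too gives $b^2+1$ refinements
of this kind. As $Z^*$ has at most $b$ boundaries, one of them lies in $b+1$ of
the refined cells. These cells are nested, and a cell produced by $b$ nested
refinements has a single arm, because $n'\le q^b$. It cannot contain a boundary,
which is a contradiction.

For the running time, every partition has at most $1+b^2q\le2b^2q$ cells. Since
$q\le2(n')^{1/b}$, a call considers at most
$2^k(4b^2q)^b\le2^k(8b^2)^b\,n'$ candidates, and each can be tested in
polynomial time. A call tests at most $M^2$ unions, and there are at most
$(Mb)^{b^2+1}$ calls. With $\log M=O(b^2\log b)$ and $b=O(k^2)$ we obtain the
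claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $\cP\ne\emptyset$, and note that $|\cP|\le n^2$. For a given
$k$ we insert the paths one at a time, maintaining a hitting set of size at most
$2k$. When a path is inserted we add one of its vertices to the current set and
apply Lemma~\ref{lem:compress} to the paths inserted so far. This can only fail
if $\tau(\cP)>k$. We try $k=1,2,\dots$ and stop at the first success, which
occurs for some $k\le\tau(\cP)$.
\end{proof}

\corAlg*

\begin{proof}
(i) Applying Theorem~\ref{thm:alg} to each family $\cP_r(v)$ gives hitting sets
$X_v$ of size at most $2h$, which form the solution to \HD. For \SPC{} we use
the exchange argument of Abraham et al.~\cite{AFGW10,ADFGW11}. Start with $Z=V$.
While some $v$ satisfies $|Z\cap B_{2r}(v)|>|X_v|$, replace $Z$ by
$(Z\setminus B_{2r}(v))\cup X_v$. The new set still hits $\cP_r$, because paths
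that meet the ball are hit by $X_v$ and all other paths keep their hubs. Each
step decreases $|Z|$, so after at most $n$ steps the sparseness is at most $2h$.

(ii) The families $\cP_r(v)$ depend on $r$ only through the comparisons $r<d$
and $d\le2r$, where $d$ ranges over the positive distances in $G$. It thus
suffices to apply (i) to the $O(n^2)$ values $r\in\{d/2,d\}$, and to return the
size of the largest set $X_v$ found.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADFGW11}
I.~Abraham, D.~Delling, A.~Fiat, A.~V. Goldberg, and R.~F. Werneck.
VC-dimension and shortest path algorithms. In \emph{ICALP}, 2011.

\bibitem{AFGW10}
I.~Abraham, A.~Fiat, A.~V. Goldberg, and R.~F. Werneck.
Highway dimension, shortest paths, and provably efficient algorithms.
In \emph{SODA}, 2010.

\bibitem{AS24}
N.~R. Aravind and R.~Saxena.
The parameterized complexity of terminal monitoring set.
In \emph{WALCOM}, 2024. arXiv:2406.01730.

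\bibitem{Blum19}
J.~Blum.
Hierarchy of transportation network parameters and hardness results.
In \emph{IPEC}, 2019. arXiv:1905.11166.

\bibitem{BDFGZ22}
J.~Blum, Y.~Disser, A.~E. Feldmann, S.~Gupta, and A.~Zych-Pawlewicz.
On sparse hitting sets: from fair vertex cover to highway dimension.
In \emph{IPEC}, LIPIcs 249, 5:1--5:23, 2022. arXiv:2208.14132.

\bibitem{BKMN16}
K.~Bringmann, L.~Kozma, S.~Moran, and N.~S. Narayanaswamy.
Hitting set for hypergraphs of low VC-dimension.
In \emph{ESA}, 2016. arXiv:1512.00481.

\bibitem{CFLL23}
Y.~Chen, Y.~Feng, B.~Laekhanukit, and Y.~Liu.
Simple combinatorial construction of the $k^{o(1)}$-lower bound for
approximating the parameterized $k$-clique. arXiv preprint, 2023.

\bibitem{CE06}
D.~Coppersmith and M.~Elkin.
Sparse sourcewise and pairwise distance preservers.
\emph{SIAM J. Discrete Math.} 20, 2006.

\bibitem{FF26}
A.~E. Feldmann and A.~Filtser.
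Highway dimension: a metric view.
\emph{TheoretiCS}, Article 16, 2026. arXiv:2412.20490.

\bibitem{FFKP18}
A.~E. Feldmann, W.~S. Fung, J.~K\"onemann, and I.~Post.
A $(1+\eps)$-embedding of low highway dimension graphs into bounded treewidth
graphs. \emph{SIAM J. Comput.} 47, 2018.

\bibitem{FK78}
H.~Furstenberg and Y.~Katznelson.
An ergodic Szemer\'edi theorem for commuting transformations.
\emph{J. Analyse Math.} 34:275--291, 1978.

\bibitem{GKOOT25}
T.~Gima, Y.~Kobayashi, Y.~Okada, Y.~Otachi, and H.~Takaike.
Hitting geodesic intervals in structurally restricted graphs.
arXiv:2509.01413, 2025.

\bibitem{GG55}
R.~E. Greenwood and A.~M. Gleason.
Combinatorial relations and chromatic graphs.
\emph{Canad. J. Math.} 7:1--7, 1955.

\bibitem{Jansen15}
B.~M.~P. Jansen.
On structural parameterizations of hitting set: hitting paths in graphs using
2-SAT. arXiv:1507.05890, 2015.

\bibitem{KSSU26}
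M.~Kundu, S.~Saha, S.~Saurabh, and A.~Upasana.
Fixed budget vs.\ covering target: the partial set cover boundary for bounded
VC-dimension. arXiv:2608.03801, 2026.

\bibitem{Lin21}
B.~Lin.
Constant approximating $k$-clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem{RSV04}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32:299--301, 2004.

\end{thebibliography}
\end{document}
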